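\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\N{\mathbb N}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\ind{{\bf 1}}
\newcommand\qed{\hfill$\square$\medskip}
\newcommand\proof{\noindent{\bf Proof.} }

\title{\bf The Orlicz functions for which every non-Hilbertian translation-invariant subspace contains $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{Let $\psi$ be an Orlicz function with lower index $\alpha_\psi>2$. We show that every space $L^\psi_\Lambda$ has cotype $2$ or contains $c_0$ if and only if $\alpha_\psi=\infty$ or $L^\psi$ does not contain the Gaussian variables. We also show that no infinite $IP$-set is a Lust-Piquard set.}

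\section{Introduction}

Let $G$ be a compact abelian group, $\Lambda$ a subset of its dual $\Gamma$, and $\psi$ an Orlicz function. We denote by $L^\psi_\Lambda$ the space of the functions in $L^\psi(G)$ with spectrum in $\Lambda$. For $\Psi_2(x)=\e^{x^2}-1$, the equality $L^{\Psi_2}_\Lambda=L^2_\Lambda$ characterizes Sidon sets (Rudin \cite{Ru1}, Pisier \cite{Pi}). Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza showed that such equalities can be read off the Banach space structure:
\medskip

$(1)$ If $L^{\Psi_2}_\Lambda\subseteq L^\psi_\Lambda\subseteq L^2_\Lambda$ and $L^\psi_\Lambda$ has cotype $2$, then $L^\psi_\Lambda=L^2_\Lambda$ (\cite{LLQR1}, Theorem 2.3).
\smallskip

$(2)$ If $\psi(2x)/\psi(x)\to\infty$, then either $L^\psi_\Lambda=L^2_\Lambda$, so that this space has cotype $2$, or it contains $c_0$ (\cite{LLQR2}, Theorem 2.2).
\medskip

We ask for which $\psi$ the dichotomy $(2)$ holds. The \emph{lower index} $\alpha_\psi$ is the supremum of the $q$ for which there is $c>0$ with $\psi(\lambda x)\ge c\lambda^q\psi(x)$ for all $\lambda,x\ge1$. The hypothesis of $(2)$ implies $\alpha_\psi=\infty$. Our main result is the following.

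\begin{theorem}\label{main}
For an Orlicz function $\psi$ with $\alpha_\psi>2$, the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] for every $G$ and $\Lambda$, either $L^\psi_\Lambda=L^2_\Lambda$ or $L^\psi_\Lambda$ contains $c_0$;
\item[{\rm (b)}] for every $\Lambda\subseteq\N$, either $L^\psi_\Lambda(\T)$ has cotype $2$ or it contains $c_0$;
\item[{\rm (c)}] $\alpha_\psi=\infty$ or $\limsup_{x\to\infty}x^{-2}\log\psi(x)=\infty$.
\end{itemize}
\end{theorem}

Both directions are proved in greater generality. The implication (c)$\Rightarrow$(a) needs only $L^\psi\subseteq L^2$. The equivalence also holds, with no assumption on the index, whenever $x^{2+\eps}\le\psi(x)\le\e^{o(x^2)}$ for large $x$. Two borderline cases with $\alpha_\psi\le2$ remain open; they are stated at the end of Section 5.

Most of the work goes into (b)$\Rightarrow$(c). When $\alpha_\psi<\infty$, disjointly supported functions give a copy of some $\ell_p$ in $L^\psi$ (Lindenstrauss and Tzafriri \cite{LT}). An invariant subspace is harder to find, because all the functions with the given spectrum must be controlled. Moreover, $\psi$ grows polynomially only on average and only on certain intervals, and it may have large jumps inside them.

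In Section 2 we give a criterion for the presence of $c_0$ and prove (c)$\Rightarrow$(a). Section 3 contains a version of Bourgain's $\Lambda(p)$ theorem which is uniform down to the subgaussian range. In Section 4 we show that a multiaffine polynomial whose $L^p$-norm is nearly as large as possible has a distribution which averages out the jumps of $\psi$. Section 5 combines these two tools. In Section 6, which is independent of the others, we answer in the negative a question of \cite{LLQR2}, Section 4: can an $IP$-set be a Lust-Piquard set?
\medskip

\noindent{\bf Notation.} An Orlicz function is a strictly increasing convex function $\psi\colon[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. It \emph{dominates $x^2$} if $\psi(x)\ge cx^2$ for $x\ge1$; this holds when $\alpha_\psi>2$. The Haar probability of any compact group is $m$, and ${\cal P}_\Lambda$ is the space of trigonometric polynomials with spectrum in $\Lambda$. We set
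$$I(f)=\int\psi(|f|)\,dm,\qquad \|f\|_\psi=\inf\{C>0\,;\ I(f/C)\le1\}.$$
If $\|f\|_\psi\le1$, then $I(f)\le\|f\|_\psi$. Hence $I(f)\ge1$ implies $\|f\|_\psi\ge1$. If $\log\psi(x)=O(x^2)$, then $\|f\|_\psi\le C\|f\|_{\Psi_2}$. We often use that $\Phi(|u+v|)\le\Phi(2|u|)+\Phi(2|v|)$ for nondecreasing $\Phi\ge0$. Constants $c,C$ may change from line to line.

\section{Copies of $c_0$}

We start from the usual disjointification, also used in \cite{LLQR2}.

\begin{lemma}\label{disj}
If bounded functions $f_n$ tend to $0$ in measure, then, after passing to a subsequence, there are disjoint sets $E_n$ with $\sum_n\|f_n-f_n\ind_{E_n}\|_\psi<\infty$.
\end{lemma}

\proof Choose the subsequence so that $A_n=\{|f_n|>2^{-n}\}$ satisfies $\|f_k\ind_{A_n}\|_\psi\le2^{-n}$ for all $k<n$. Take $E_n=A_n\setminus\bigcup_{j>n}A_j$.\qed

\begin{proposition}\label{crit}
For any Orlicz function $\psi$ and any $\Lambda$, the space $L^\psi_\Lambda$ has finite cotype if
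\begin{equation}\label{mod}
f_n\in{\cal P}_\Lambda,\quad I(f_n)\to0\quad\Longrightarrow\quad\|f_n\|_\psi\to0,
\end{equation}
and it contains $c_0$ otherwise.
\end{proposition}

\proof If \eqref{mod} fails, there are $f_n\in{\cal P}_\Lambda$ with $\sum I(f_n)\le1$ and $\inf\|f_n\|_\psi>0$. With $E_n$ as in Lemma \ref{disj}, we have $\|\sum a_nf_n\ind_{E_n}\|_\psi\le\max|a_n|$. So $\sum f_n$ is weakly unconditionally Cauchy and divergent, and the Bessaga--Pe{\l}czy\'nski theorem gives a copy of $c_0$.

If \eqref{mod} holds, there is $\eta>0$ such that $I(f)\le\eta$ implies $\|f\|_\psi\le1/4$ for $f\in{\cal P}_\Lambda$. This extends to $f\in L^\psi_\Lambda$: convolve with positive polynomial kernels, and use Jensen's inequality and Fatou's lemma. Suppose that $L^\psi_\Lambda$ has no finite cotype. By the Maurey--Pisier theorem \cite{MP}, it contains, for every $n$, functions $u_1,\dots,u_n$ with $\|u_j\|_\psi\ge1/3$ and $\|\sum\pm u_j\|_\psi\le1/2$ for all signs. By Khintchine's inequality, $S=(\sum|u_j|^2)^{1/2}$ satisfies $\|S\|_\psi\le1$. By convexity,
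$$\sum_j\psi(|u_j|)\le\psi(S)\sum_j|u_j|/S\le\sqrt n\,\psi(S).$$
Thus $I(u_j)\le n^{-1/2}$ for some $j$, which is impossible for large $n$.\qed

\begin{theorem}\label{pos}
Suppose that $\psi$ dominates $x^2$ and satisfies {\rm (c)}. Then {\rm (a)} holds.
\end{theorem}

\proof Suppose that $L^\psi_\Lambda\ne L^2_\Lambda$. We show that \eqref{mod} fails.
\smallskip

1) Assume that $\alpha_\psi=\infty$. There are $f_n\in{\cal P}_\Lambda$ with $\|f_n\|_\psi=1$ and $\|f_n\|_2\to0$. Apply Lemma \ref{disj}, put $g_n=f_n\ind_{E_n}$, and renormalize $f_n$ so that $I(g_n)=1$. We may assume that $\varphi_k=\lim_nI(2^{-k}g_n)$ exists for each $k\ge0$. The set $\{|g_n|<2^k\}$ contributes nothing to this limit, so $\varphi_k\le C_q2^{-kq}$ for every $q$. Given $0<\eps<1/8$, there is therefore a $k$ with $\varphi_k>0$ and $\varphi_{k+1}\le\eps\varphi_k$.

Let $l=\lceil2/\varphi_k\rceil$ and $g=2^{-k-1}(g_{n+1}+\dots+g_{n+l})$, and define $f$ in the same way from the $f_j$. For large $n$ we have $I(2g)\ge1$, $I(g)\le4\eps$ and $\|f-g\|_\psi\le\eps$. Hence $I(f/2)\le3\eps$, while $\|f/2\|_\psi\ge1/8$.
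\smallskip

2) Assume that $\limsup x^{-2}\log\psi(x)=\infty$. The set $\Lambda$ is infinite, so it contains an infinite Sidon set $\{\gamma_1,\gamma_2,\dots\}$. By Rudin's inequality \cite{Ru1}, the polynomials with spectrum in this set satisfy $m(|f|>y)\le2\exp(-cy^2/\|f\|_2^2)$. For large $n$, let $x$ be the least number $\ge1$ with $\psi(x)\ge\e^{nx^2}$, and put
$$k=\lfloor nx^2/2\rfloor,\qquad f_n=\frac xk(\gamma_1+\dots+\gamma_k).$$
Then $\|f_n\|_\infty=x$ and $\|f_n\|_2^2\le3/n$. By the pigeonhole principle, the set where $|\gamma_i-1|\le1$ for all $i\le k$ has measure at least $6^{-k}\ge\e^{-nx^2}$. On this set $|f_n|\ge x/2$, so $I(2f_n)\ge1$.

Fix $0<\theta\le1$ with $c\ge6\theta^2$. Then $m(\theta|f_n|>y)\le2\e^{-2ny^2}$, whereas $\psi(y)\le\e^{ny^2}$ on $[1,x]$. Therefore $I(\theta f_n)\le\psi(1)\|f_n\|_1+4\e^{-n}\to0$.\qed

\noindent{\bf Remark.} The first case does not use invariance, and is essentially the argument of \cite{LT} for disjoint sequences. The second is suggested by the theorem of Rodin and Semyonov \cite{RS} on Rademacher series. It applies to some functions with $\alpha_\psi=1$, such as the piecewise affine interpolant of $\e^{x^3}-1$ at $0$ and the points $n!$.

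\section{Random sets of characters}

Bourgain \cite{Bo} proved that $N^{2/p}$ characters chosen at random among $N$ form a $\Lambda(p)$-set. Talagrand \cite{Ta} gave another proof, based on a splitting into a flat part and a peaked part. Ryou \cite{Ry} extended these results to Orlicz functions satisfying $\Delta_2$. We need a splitting whose flat part is subgaussian, whatever the size of the sample.

\begin{theorem}\label{rand}
Let $r>2$. Let $\gamma_1,\dots,\gamma_M$ be independent and uniformly distributed in a set of $N$ characters of $G$. With probability at least $1-1/M$, every $f$ with spectrum in $\{\gamma_1,\dots,\gamma_M\}$ can be written $f=s+h$, where $|s|+|h|=|f|$ and
$$\|s\|_{\Psi_2}\le C_r\|f\|_2,\qquad m(|h|>y)\le C_r\frac{M^{r/2}}N\Big(\frac{\|f\|_2}y\Big)^r\quad(y>0).$$
\end{theorem}

Since $|h|\le\sqrt M\|f\|_2$, we then have, for $p>r$,
\begin{equation}\label{hp}
\|h\|_p^p\le C_{r,p}\,\frac{M^{p/2}}N\,\|f\|_2^p.
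\end{equation}

The proof is a greedy entropy minimization. It uses Csisz\'ar's projections \cite{Cs}, in the spirit of Lee's approach to Chang's lemma \cite{Lee}. A greedy proof of Bourgain's theorem itself has been given by Burstein, Iosevich and Krause \cite{BIK}.
\medskip

\proof For $t\in\{1,\frac12,\frac14,\dots\}$, let ${\cal D}_t$ be the set of the functions $u$ with $0\le u\le1/t$ and $\int u=1$. Put
$$j=Nt,\qquad T=\log(\e/t)+Mj^{-2/r}.$$
We shall prove that, outside an event of probability at most $t/(\e M)$,
\begin{equation}\label{dual}
\sum_{i=1}^M|\widehat g(\gamma_i)|^2\le C_rT\qquad\hbox{for all }g\in{\cal D}_t.
\end{equation}
The left side is at most $M$. So we may assume that $T<M$ and that $j$ exceeds a large constant depending on $r$. Let $K\ge1$ be the least integer with $4^K\ge M/T$. As $M/T\le j^{2/r}$, we have $4^K\le4j$.
\smallskip

1) A \emph{constraint} is a triple $(i,k,\omega)$, where $1\le i\le M$, $1\le k\le K$, $|\omega|\le2$ and $2^k\omega$ is a Gaussian integer. A function $u$ satisfies it if $|\widehat u(\gamma_i)-\omega|\le2^{-k}$. There are at most $34\cdot4^KM\le136j^2T$ constraints.

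For a set $\sigma$ of constraints, let $u_\sigma$ minimize $H(u)=\int u\log u$ among the $u\in{\cal D}_t$ which satisfy them all; put $u_\sigma=1$ if there is no such $u$. The minimizer exists by weak compactness in $L^2$, and is unique by strict convexity. It depends only on those $\gamma_i$ whose index occurs in $\sigma$.

Suppose that $\sigma\subseteq\sigma'$ and that $\sigma'$ can be satisfied. The midpoint $w$ of $u_\sigma$ and $u_{\sigma'}$ satisfies $\sigma$, so $H(w)\ge H(u_\sigma)$. Pinsker's inequality $\int u\log(u/w)\ge\frac12\|u-w\|_1^2$ then gives
\begin{equation}\label{pins}
H(u_{\sigma'})-H(u_\sigma)\ge H(u_{\sigma'})+H(u_\sigma)-2H(w)\ge\tfrac14\|u_{\sigma'}-u_\sigma\|_1^2.
\end{equation}

Fix $g\in{\cal D}_t$. Start with $\sigma=\emptyset$, and do the following for $k=1,\dots,K$ in turn. As long as $|\widehat{u_\sigma}(\gamma_i)-\widehat g(\gamma_i)|>4\cdot2^{-k}$ for some $i$, add to $\sigma$ a constraint $(i,k,\omega)$ satisfied by $g$. Such a step moves $\widehat{u_\sigma}(\gamma_i)$ by more than $2\cdot2^{-k}$. By \eqref{pins}, it raises $H(u_\sigma)$ by at least $4^{-k}$. Throughout, $0\le H(u_\sigma)\le H(g)\le T$. So each stage ends, and the sets $\sigma_k$ reached at the end of the stages satisfy
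\begin{equation}\label{greedy}
\sum_{k=1}^K4^{-k}|\sigma_k|\le\tfrac43T,\qquad
|\widehat g(\gamma_i)|>5\cdot2^{-k}\ \Longrightarrow\ |\widehat{u_{\sigma_k}}(\gamma_i)|>2^{-k}.
\end{equation}

2) Put $w_k=T(2^k+4^k/K)$, so that $\sum_{k\le K}4^{-k}w_k\le2T$. Let $A$ be an integer with $A(1-2/r)\ge14$. Fix $k\le K$, an integer $l\ge w_k$, and a set $\sigma$ of at most $l$ constraints. Condition on the $\gamma_i$ whose index occurs in $\sigma$. Since $\|u_\sigma\|_2^2\le1/t$, each of the other indices satisfies $|\widehat{u_\sigma}(\gamma_i)|>2^{-k}$ with probability at most $4^k/j$, independently. The probability that at least $Al$ of them do so is at most
$$\Big(\frac{\e M4^k}{Alj}\Big)^{Al}\le\big(\e Kj^{2/r-1}\big)^{Al}\le j^{-7l}.$$
As $l\ge T$, there are at most $(136\,\e j^2)^l\le j^{3l}$ choices of $\sigma$. Summing over $\sigma$, $l$ and $k$, we get a total probability of at most
$$2Kj^{-4T}\le j^{-3T}\le j^{-1}\e^{-M/j}\e^{-T}\le t/(\e M).$$

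Outside this event, take $\sigma=\sigma_k$ and $l=\lceil w_k\rceil+|\sigma_k|$. By \eqref{greedy}, at most $(A+1)l$ indices satisfy $|\widehat g(\gamma_i)|>5\cdot2^{-k}$. Therefore
$$\sum_i|\widehat g(\gamma_i)|^2\le100(A+1)\sum_{k=1}^K4^{-k}(2w_k+|\sigma_k|)+25M4^{-K}\le C_rT.$$

3) Thus \eqref{dual} holds for all dyadic $t$ with probability at least $1-1/M$. Let $f$ have spectrum in the sample, with $\|f\|_2=1$. Suppose that $\{|f|\ge y\}$ has measure $\tau>0$. It contains a set $E$ of measure at least $\tau/4$ on which $f$ stays in one quadrant. By \eqref{dual} for $g=\ind_E/m(E)$ and the Cauchy--Schwarz inequality,
$$y\le\sqrt2\,\Big|\int fg\Big|\le C_r\sqrt{\log(\e/\tau)}+C_r\sqrt M(N\tau)^{-1/r}.$$
Apply this with $y=|f(x)|$ and $\tau=\tau(x)=m(|f|\ge|f(x)|)$, and split $f(x)=s(x)+h(x)$ in proportion to the two terms on the right. The required estimates follow, because $m(\tau\le v)\le v$ for all $v\ge0$.\qed

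\section{Multiaffine polynomials}

In this section $p>2$ is fixed and $\T$ is the unit circle. Let ${\cal M}_D$ be the span of the monomials $z^\beta$, $\beta\in\{0,1\}^D$, on $\T^D$. Put $\kappa=\|1+z\|_p/\sqrt2>1$. The usual tensorization argument, recalled below, gives
\begin{equation}\label{hyper}
\|h\|_p\le\kappa^D\|h\|_2\qquad(h\in{\cal M}_D).
\end{equation}
We prove that, up to a small fraction of this bound, every nondecreasing function behaves on ${\cal M}_D$ as if it satisfied $\Delta_2$.

\begin{proposition}\label{smooth}
For each $\lambda\ge1$ there is $C=C(\lambda,p)$ with the following property. If $D\ge2$, $h\in{\cal M}_D$, and $\Phi$ is nondecreasing with $0\le\Phi(u)\le Au^p$, then
$$\int\Phi(\lambda|h|)\le C\int\Phi(|h|)+CAD^{-3/4}\kappa^{pD}\|h\|_2^p.$$
\end{proposition}

We need two lemmas. The first is proved by conditioning until no variable lowers a potential much, a device familiar from correlation rounding (see \cite{RT}).

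\begin{lemma}\label{factor}
Let $1\le k\le D/2$ and $h\in{\cal M}_D$. There are a set $J$ of $k$ indices and bounded measurable functions $h_1$ and $\theta_i$, $i\in J$, which do not depend on $(z_i)_{i\in J}$, such that $|\theta_i|=1$ and
$$\Big\|h-h_1\prod_{i\in J}(1+\theta_iz_i)\Big\|_p^p\le C_p\frac{k^{p/2}}D\kappa^{pD}\|h\|_2^p.$$
\end{lemma}

\proof For $S\subseteq\{1,\dots,D\}$, let $R_S(z_S)$ be the $L^2$-norm of $h(z_S,\cdot)$ in the remaining variables, and put $a_S=\kappa^{p(D-|S|)}\int R_S^p$. For $i\notin S$, write $h(z_S,\cdot)=U+Vz_i$, where $U$ and $V$ do not depend on $z_i$. Put $t_i(z_S)=2|\langle U,V\rangle|/R_S^2\in[0,1]$, with $t_i=1$ where $R_S=0$. Then
$$\int R_{S\cup\{i\}}^p\,dm(z_i)=R_S^p\,\varphi(t_i),\qquad\hbox{where }\ \varphi(t)=\int_\T(1+t\,{\rm Re}\,z)^{p/2}\,dm(z).$$
The function $\varphi$ is convex, $\varphi(0)=1$ and $\varphi(1)=\kappa^p$. Hence
\begin{equation}\label{drop}
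a_S-a_{S\cup\{i\}}\ge(1-\kappa^{-p})\,\kappa^{p(D-|S|)}\int R_S^p(1-t_i)\ge0.
\end{equation}
In particular $a_{\{1,\dots,D\}}\le a_\emptyset$, which is \eqref{hyper}.

Start with $S=\emptyset$, and add an index to $S$ as long as this lowers $a_S$ by more than $2a_\emptyset/D$. The process stops with $|S|\le D/2$. Let $J$ consist of $k$ indices outside $S$.

For $i\in J$, choose a measurable unimodular $\theta_i(z_S)$ with $\|V-\theta_iU\|_2^2=R_S^2(1-t_i)$. For fixed $z_S$, let $\Pi_i$ be the orthogonal projection onto the functions $(1+\theta_iz_i)v$, where $v$ does not depend on $z_i$. These projections commute and preserve multiaffine polynomials. So $h_0=(\prod_{i\in J}\Pi_i)h$ has the required product form, and
$$\|(h-h_0)(z_S,\cdot)\|_2^2\le\sum_{i\in J}\|(h-\Pi_ih)(z_S,\cdot)\|_2^2\le R_S^2\sum_{i\in J}(1-t_i).$$
Apply \eqref{hyper} in the variables outside $S$, and then \eqref{drop}:
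$$\|h-h_0\|_p^p\le k^{p/2-1}\sum_{i\in J}\kappa^{p(D-|S|)}\int R_S^p(1-t_i)\le\frac{2k^{p/2}}{(1-\kappa^{-p})D}\,a_\emptyset.$$
This proves the lemma.\qed

\begin{lemma}\label{prod}
Let $W(z)=\prod_{i=1}^k|1+z_i|$. For each $\lambda\ge1$ there is $c=c(\lambda,p)>0$ such that, for $\Phi$ as in Proposition \ref{smooth},
$$\int\Phi(\lambda W)\le\frac1c\int\Phi(W)+A\lambda^p\e^{-ck}\int W^p.$$
\end{lemma}

\proof Consider the arc $\Delta=\{z\in\T\,;\ \lambda|1+z|\le|1-z|\}$. Under the probability with density proportional to $W^p$, the $z_i$ are independent, and each lies in $\Delta$ with the same positive probability. Let $\Omega$ be the set where fewer than $ck$ of them do. For small $c$, Hoeffding's inequality gives $\int_\Omega W^p\le\e^{-ck}\int W^p$.

Let $z^{(i)}$ be obtained from $z$ by changing $z_i$ into $-z_i$. If $z_i\in\Delta$, then $W(z^{(i)})\ge\lambda W(z)$. So outside $\Omega$ we have $\Phi(\lambda W(z))\le(ck)^{-1}\sum_i\Phi(W(z^{(i)}))$. It remains to integrate.\qed

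\noindent{\bf Proof of Proposition \ref{smooth}.} Put $a=\kappa^{pD}\|h\|_2^p$ and $k=\lfloor D^{1/(2p)}\rfloor$. Lemma \ref{factor} gives $h=h_0+v$, where $h_0$ has the product form and $\|v\|_p^p\le CD^{-3/4}a$. By \eqref{hyper}, $\|h_0\|_p^p\le Ca$. Apply Lemma \ref{prod} in the variables $(\theta_iz_i)_{i\in J}$, with $4\lambda$ and the function $u\mapsto\Phi(|h_1|u/2)$. We get
$$\int\Phi(2\lambda|h_0|)\le C\int\Phi(|h_0|/2)+CA\e^{-ck}a.$$
To conclude, use $\e^{-ck}\le CD^{-3/4}$ and the inequalities
$$\Phi(\lambda|h|)\le\Phi(2\lambda|h_0|)+A(2\lambda|v|)^p,\qquad\Phi(|h_0|/2)\le\Phi(|h|)+A|v|^p.\eqno\square$$

What matters about the exponent $3/4$ is that it exceeds the exponent $1/2$ in the next lemma.

\begin{lemma}\label{level}
Let $Q(z)=\prod_{i=1}^D\frac{1+z_i}2$. There is $y>0$ such that $E=\{|Q|\ge y\}$ satisfies
$$y^pm(E)\ge c_pD^{-1/2}\kappa^{pD}2^{-pD/2}.$$
\end{lemma}

\proof We have $\|Q\|_p^p=\kappa^{pD}2^{-pD/2}$. Under the probability with density proportional to $|Q|^p$, the function $\log|Q|$ is a sum of $D$ independent variables, and its variance is at most $C_pD$. By Chebyshev's inequality and the pigeonhole principle, it lies in some interval $[\log y,1+\log y]$ with probability at least $c_pD^{-1/2}$. This probability is at most $(\e y)^pm(E)/\|Q\|_p^p$.\qed

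\section{Invariant subspaces without $c_0$}

The following theorem gives (b)$\Rightarrow$(c). Together with Theorem \ref{pos}, it proves Theorem \ref{main}, since (a)$\Rightarrow$(b) is clear.

\begin{theorem}\label{neg}
Suppose that $\psi$ dominates $x^2$, that $\alpha_\psi<\infty$, and that one of the following holds:
\begin{itemize}
\item[{\rm (H1)}] $\log\psi(x)=O(x^2)$ and $\alpha_\psi>2$;
\item[{\rm (H2)}] $\log\psi(x)=o(x^2)$ and $\psi(x)/x^p$ is unbounded on $[1,\infty)$ for some $p>2$.
\end{itemize}
Then there is $\Lambda\subseteq\N$ such that $L^\psi_\Lambda(\T)$ has finite cotype, hence does not contain $c_0$, but does not have cotype $2$.
\end{theorem}

We keep these hypotheses until the end of the proof. We first choose the heights at which the construction takes place.

\begin{lemma}\label{scales}
There are $p\ge p_1>2$, a constant $C$ and a sequence $x_n\to\infty$ such that $\log\psi(x_n)=o(x_n^2)$,
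\begin{equation}\label{below}
\psi(u)\le\psi(1)u+C(u/x_n)^{p_1}\psi(x_n)\qquad(0\le u\le x_n),
\end{equation}
and, for each $L>1$ and all large $n$,
\begin{equation}\label{near}
\psi(u)\le2(u/x_n)^p\psi(x_n)\qquad(x_n/L\le u\le Lx_n).
\end{equation}
\end{lemma}

\proof 1) Suppose that $\alpha_\psi>2$, and take $2<p_1<\alpha_\psi<q$. Then \eqref{below} holds for any $x_n\ge1$. Put $\varphi(\sigma)=\log\psi(\e^\sigma)$. For each $n$ there is $b\ge2n$ with $\varphi(b+n)-\varphi(b-n)\le2qn$; otherwise iteration would give $\alpha_\psi\ge q$.

Let $\sigma_n$ maximize $\varphi(\sigma)-8q(\sigma-b)^2/n$ on $[b-n,b+n]$, and put $x_n=\e^{\sigma_n}$. Comparison with $\sigma=b$ gives $|\sigma_n-b|\le n/2$. So, for $|\tau|\le n/2$,
$$\varphi(\sigma_n+\tau)-\varphi(\sigma_n)\le q_n\tau+8q\tau^2/n,\qquad q_n=16q(\sigma_n-b)/n\in[-8q,8q].$$
Moreover,
$$\log\psi(x_n)\le\varphi(b-n)+2qn\le C\e^{-n}x_n^2+2q\log x_n=o(x_n^2).$$
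Pass to a subsequence along which $q_n$ has a limit $p$. This gives \eqref{near}. Since $p_1<\alpha_\psi$, \eqref{near} forces $p\ge p_1$.
\smallskip

2) Suppose that $\alpha_\psi\le2$, so that (H2) holds. Put $p_1=p$ and $\omega(x)=\psi(x)/x^p$. Call $x\ge1$ a \emph{record} if $\omega(x)=\max_{[1,x]}\omega$. The records form a closed unbounded set. If, for some $L$, every interval $[y/L,y]$ with $y\ge1$ contained a record, we would have $\omega(y)\ge L^{-p}\max_{[1,y]}\omega$, and so $\alpha_\psi\ge p$. Hence there are records $x_n$ with no record in $(x_n,nx_n]$. They tend to infinity, and $x_n$ maximizes $\omega$ on $[1,nx_n]$. All the assertions follow.\qed

The set $\Lambda$ will be made of the following finite blocks. Here $\N=\{0,1,2,\dots\}$.

\begin{proposition}\label{block}
There are constants $C_0,C_1,C_2,\dots$, depending only on $\psi$, with the following property. For every $0<\eps<1$ and $a_0>0$, there are $d\ge1$, a finite set $\Lambda\subseteq\N^d\setminus\{0\}$ and a number $a\ge a_0$ such that:
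\begin{itemize}
\item[{\rm (i)}] some $f\in{\cal P}_\Lambda(\T^d)$ has $\|f\|_2\le\eps$ and $\|f\|_\psi\ge1$.
\end{itemize}
Moreover, for every $f\in{\cal P}_\Lambda(\T^d)$ with $\|f\|_2\le1$, the function $v=f\ind_{\{|f|>a\}}$ satisfies:
\begin{itemize}
\item[{\rm (ii)}] $f=s+u+v$, where $\int s=0$, $\|s\|_{\Psi_2}\le C_0\|f\|_2$ and $\|u\|_\psi\le\eps$;
\item[{\rm (iii)}] $I(\lambda v)\le C_\lambda I(v/4)+\eps$ for all integers $1\le\lambda\le1/\eps$.
\end{itemize}
\end{proposition}

\proof Take $p$, $p_1$ and $(x_n)$ from Lemma \ref{scales}, and fix $2<r<p_1$. We shall choose $D$ large, then $L$ large, and finally $x=x_n$ with $n$ large. Constants $C$ depend only on $\psi$, and constants $C'$ may also depend on $\eps$ and $D$. The notation $o(1)$ refers to $n\to\infty$ with $\eps,D,L$ fixed, and is uniform in $f$. With $y$ and $E$ as in Lemma \ref{level}, put
$$N=\Big\lfloor\frac{m(E)\psi(x)}{10}\Big\rfloor,\qquad M=\Big\lceil\Big(\frac{8x}{\eps y}\Big)^2\Big\rceil,\qquad a=\frac xL.$$
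In both cases of the proof of Lemma \ref{scales}, $\psi(x)\ge cx^{p_1}$. Hence
\begin{equation}\label{small}
M^{r/2}/N\le C'x^r/\psi(x)=o(1).
\end{equation}
Let $\Lambda$ be the set of values of $M$ independent points $(\beta_i,\nu_i)$, uniformly distributed in $\{0,1\}^D\times\{1,\dots,N\}$. The corresponding characters of $\T^D\times\T$ are $z^{\beta_i}w^{\nu_i}$.
\smallskip

1) \emph{Choice of the sample and proof of} (i). Put $F=M^{-1}\sum_iz^{\beta_i}w^{\nu_i}$. At each point, $F$ has expectation $Q(z)N^{-1}\sum_{\nu=1}^Nw^\nu$ and variance at most $1/M$. This expectation has modulus at least $y/2$ on $E'=E\times\{|\arg w|\le1/N\}$, and $m(E')\ge3/\psi(x)$. By the inequalities of Chebyshev and Markov, with probability $1-o(1)$ we have $|F|\ge y/4$ on half of $E'$, and then $I(4xF/y)\ge1$. Also $\E\|F\|_2^2\le1/M+1/N\le2/M$, so $\|F\|_2\le2/\sqrt M$ with probability at least $1/2$. When both events occur, $f=4xF/y$ satisfies (i).

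With probability $1-o(1)$, each of the $2^D$ subsamples $(\nu_i)_{\beta_i=\beta}$ has size between $2^{-D-1}M$ and $2^{1-D}M$. Conditioning on the $\beta_i$, we see that, with probability $1-o(1)$, the conclusion of Theorem \ref{rand} holds for each of these subsamples. It also holds for the whole sample with probability $1-o(1)$. We fix a sample with all these properties.
\smallskip

2) \emph{Proof of} (ii). Decompose $f$ by Theorem \ref{rand} for the whole sample, and multiply both parts by $\ind_{\{|f|\le a\}}$. This gives $f=s'+u'+v$, with $\|s'\|_{\Psi_2}\le C\|f\|_2$ and $|u'|\le a$. By \eqref{small}, $\|u'\|_1=o(1)$ and
$$\int|u'|^{p_1}\le C\frac{M^{r/2}}Na^{p_1-r}\le C'L^{r-p_1}\frac{x^{p_1}}{\psi(x)}.$$
If $L\ge2/\eps$, then \eqref{below} gives $I(2u'/\eps)\le o(1)+C'L^{r-p_1}$. So $\|u'\|_\psi\le\eps/2$ when $L$, and then $n$, are large. Since $\int f=0$, we have $|\int s'|\le\|u'\|_1+1/a=o(1)$. Take $s=s'-\int s'$ and $u=u'+\int s'$.
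\smallskip

3) \emph{Proof of} (iii). Put $\Phi(t)=\psi(\min(t,Lx))$ for $t>a$, and $\Phi(t)=0$ otherwise. This function is nondecreasing, and by \eqref{near} we have $\Phi(t)\le At^p$ with $A=2\psi(x)/x^p$. For $L$ large, $\|f\|_\infty\le\sqrt M\le\eps Lx$. Hence
\begin{equation}\label{cmp}
I(\lambda v)\le\int\Phi(\lambda|f|),\qquad\int\Phi(|f|/4)\le I(v/4).
\end{equation}

Write $f=\sum_\beta z^\beta f_\beta(w)$, and decompose $f_\beta=s_\beta+h_\beta$ by Theorem \ref{rand} for the subsamples. Then $f=\tilde s+h$, where $\tilde s=\sum z^\beta s_\beta$ and $h=\sum z^\beta h_\beta$. We have $\|\tilde s\|_{\Psi_2}\le C'$. Since $\log\psi(x)=o(x^2)$,
\begin{equation}\label{gauss}
\int\Phi(2\lambda|\tilde s|)\le2L^p\psi(x)\,m\Big(|\tilde s|>\frac{\eps x}{2L}\Big)=o(1).
\end{equation}
For each $w$, the function $h(\cdot,w)$ belongs to ${\cal M}_D$. By Minkowski's inequality and \eqref{hp},
$$\int\|h(\cdot,w)\|_2^p\,dm(w)\le\Big(\sum_\beta\|h_\beta\|_p^2\Big)^{p/2}\le C\,2^{-pD/2}\frac{M^{p/2}}N.$$
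By Lemma \ref{level} and the definitions of $A$, $M$ and $N$, it follows that
$$A\kappa^{pD}\int\|h(\cdot,w)\|_2^p\,dm(w)\le C\sqrt D\,Ay^pm(E)\frac{M^{p/2}}N\le C\eps^{-p}\sqrt D.$$
Let $C_\lambda$ be the constant $C(16\lambda,p)$ of Proposition \ref{smooth}. Apply that proposition to $h(\cdot,w)$ and $t\mapsto\Phi(t/8)$, and integrate in $w$:
$$\int\Phi(2\lambda|h|)\le C_\lambda\int\Phi(|h|/8)+CC_\lambda\eps^{-p}D^{-1/4}.$$
Now $\Phi(\lambda|f|)\le\Phi(2\lambda|h|)+\Phi(2\lambda|\tilde s|)$ and $\Phi(|h|/8)\le\Phi(|f|/4)+\Phi(|\tilde s|/4)$. With \eqref{cmp} and \eqref{gauss}, we obtain
$$I(\lambda v)\le C_\lambda I(v/4)+CC_\lambda\eps^{-p}D^{-1/4}+o(1).$$
We choose $D$ so that the middle term is at most $\eps/2$ for all $\lambda\le1/\eps$. This choice depends only on $\eps$ and $\psi$, as required.\qed

\noindent{\bf Proof of Theorem \ref{neg}.} 1) We first work on an infinite-dimensional torus. Use Proposition \ref{block} with $\eps=2^{-n}$, $n\ge1$, to choose inductively $d_n$, $\Lambda_n$ and $a_n$ such that
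$$a_n\ge2^n,\qquad a_n\ge2\sum_{i<n}|\Lambda_i|^{1/2}.$$
View $\Lambda_n$ as a set of characters of the $n$-th factor of $\prod_n\T^{d_n}$, and put $\Sigma=\bigcup_n\Lambda_n$. By (i), the norms $\|\ \|_\psi$ and $\|\ \|_2$ are not equivalent on ${\cal P}_\Sigma$. We show that $\Sigma$ satisfies \eqref{mod}.

Let $f=\sum f_n\in{\cal P}_\Sigma$, with $f_n\in{\cal P}_{\Lambda_n}$ and $\|f\|_2\le1$. Write $f_n=s_n+u_n+v_n$ as in (ii), and put $v=\sum v_n$. The $s_n$ are independent and centred, so the standard inequality for sums of subgaussian variables gives $\|\sum_{n>k}s_n\|_{\Psi_2}\le C\|f\|_2$. Hence, for every $k$,
$$\|f-v\|_\psi\le C\Big(1+\sum_{n\le k}|\Lambda_n|^{1/2}\Big)\|f\|_2+2^{-k}.$$
Thus $\|f-v\|_\psi\to0$ as $\|f\|_2\to0$.

At a point where $n$ is the last index with $v_n\ne0$, the choice of $a_n$ gives $|v_n|/2\le|v|\le2|v_n|$. The event that $v_i=0$ for all $i>n$ is independent of $v_n$, and its probability is at least $1-\sum_i a_i^{-2}\ge1/2$. So, for $t>0$,
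\begin{equation}\label{sum}
\tfrac12\sum_nI(tv_n/2)\le I(tv)\le\sum_nI(2tv_n).
\end{equation}

Let now $f$ run through a sequence in ${\cal P}_\Sigma$ with $I(f)\to0$. Since $\psi$ dominates $x^2$, we have $\|f\|_2\to0$, and so $\|f-v\|_\psi\to0$. By convexity $I(v/2)\to0$, and by \eqref{sum}, $\sum_nI(v_n/4)\to0$. Fix an integer $\lambda\ge1$, and $k$ with $2^k\ge2\lambda$. Eventually $v_n=0$ for all $n\le k$. Then \eqref{sum} and (iii) give
$$I(\lambda v)\le C_{2\lambda}\sum_nI(v_n/4)+2^{-k},$$
which is eventually at most $1$. Hence $\|v\|_\psi\to0$, and $\|f\|_\psi\to0$.
\smallskip

2) We transfer $\Sigma$ to the integers. Number the circle coordinates of $\prod_n\T^{d_n}$ by $l\ge1$. Each occurs in finitely many $\gamma\in\Sigma$, so $b_l=\sum_{\gamma\in\Sigma}\gamma_l$ is finite. Choose integers $k_l\ge2$ with $\sum_l2\pi b_l/k_l\le1/2$, and put
$$q_l=k_1\cdots k_{l-1},\qquad\Lambda=\Big\{\sum_l\gamma_lq_l\,;\ \gamma\in\Sigma\Big\}\subseteq\N.$$
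Let $X,U_1,U_2,\dots$ be independent and uniform in $[0,1)$. The digits $\xi_l=\lfloor k_l\{q_lX\}\rfloor$ are independent and uniform in $\{0,\dots,k_l-1\}$. So the variables $\zeta_l=\exp(2\pi i(\xi_l+U_l)/k_l)$ are independent and uniform in $\T$, and $|\zeta_l-\e^{2\pi iq_lX}|\le2\pi/k_l$.

For $f\in{\cal P}_\Sigma$, put $\tilde f(z)=f((z^{q_l})_l)$. Then
$$|\tilde f(\e^{2\pi iX})-f(\zeta)|\le\tfrac12\|f\|_2.$$
Therefore $f\mapsto\tilde f$ is an isomorphism of ${\cal P}_\Sigma$ onto ${\cal P}_\Lambda$ for the $L^2$-norms, and hence also for the $L^\psi$-norms. Moreover, $I(\tilde f)\to0$ implies $\|f\|_2\to0$, and then $I(f/2)\to0$. So $\Lambda$ satisfies \eqref{mod}, and $L^\psi_\Lambda\ne L^2_\Lambda$. By Proposition \ref{crit}, $L^\psi_\Lambda$ has finite cotype. By statement $(1)$ of the Introduction, it does not have cotype $2$.\qed

Among the functions which dominate $x^2$, Theorems \ref{pos} and \ref{neg} leave out two kinds, both with $\alpha_\psi\le2$. These are the functions which are $O(x^p)$ for every $p>2$, and those with $0<\limsup x^{-2}\log\psi(x)<\infty$. We have not been able to settle these cases.
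\medskip

\noindent{\bf Question.} Does (a) imply (c) for every $\psi$ such that $L^\psi(\T)$ is a proper subspace of $L^2(\T)$?

\section{Invariant means and $IP$-sets}

A set $\Lambda\subseteq\Z$ is a \emph{Lust-Piquard set} if, for all $f\in L^\infty_\Lambda$ and $k\in\Z$, every invariant mean on $L^\infty(\T)$ takes the value $\widehat f(k)$ on $z^{-k}f$. The \emph{$IP$-set} generated by a sequence of integers $(p_k)$ consists of all the sums $\sum_{k\in A}p_k$ with $A$ finite. Theorem 4.2 of \cite{LLQR2} provides a Hilbert set which is a Lust-Piquard set, and its authors ask whether an $IP$-set can have this property. It cannot, unless it is finite. This extends Katznelson's result that $\N$ is not a Lust-Piquard set (see \cite{LLQR2}, Section 4). The mean we use is of the kind constructed by Rudin \cite{Ru2}.

\begin{theorem}
A Lust-Piquard set in $\Z$ contains no translate of an infinite $IP$-set.
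\end{theorem}

\proof The Lust-Piquard property passes to subsets, translates and reflections. So it suffices to consider the $IP$-set $F$ generated by positive integers $p_1,p_2,\dots$.

For $0<\rho<1$, the function
$$\frac12\Big(1+\frac{\rho-w}{1-\rho w}\Big)=\frac{1+\rho}2\,(1-w)\sum_{j\ge0}\rho^jw^j$$
is bounded by $1$ on the closed unit disc. Truncating the series and normalizing, we find polynomials $P_n$, $n\ge1$, with $|P_n|\le1$ on the disc, $P_n(1)=0$ and $P_n(0)\ge1-3^{-n}$.

Let $d_n=\deg P_n$, and let $\phi_n$ be the symmetric multiaffine polynomial in $d_n$ variables with $\phi_n(w,\dots,w)=P_n(w)$. By the Grace--Walsh--Szeg\H{o} theorem (\cite{RSch}, Section 3.4), each value of $\phi_n$ on the closed polydisc is a value of $P_n$ on the closed disc. Hence $|\phi_n|\le1$ on $\T^{d_n}$.

Among any $n$ integers, some nonempty subfamily has a sum divisible by $n$. So we can choose positive multiples $b_{n,1},\dots,b_{n,d_n}$ of $n$ which are sums of $p_k$'s, all the index sets being disjoint as $n$ and the second index vary. Put
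$$g_n(z)=\phi_n(z^{b_{n,1}},\dots,z^{b_{n,d_n}}).$$
Then $|g_n|\le1$, and $g_n$ vanishes at the $n$-th roots of unity. The product $g_1\cdots g_n$ has spectrum in $F$, and its integral is $P_1(0)\cdots P_n(0)\ge1/2$. A weak-star cluster point $f$ of these products belongs to $L^\infty_F$, has $\widehat f(0)\ge1/2$, and satisfies $|f|\le|g_n|$ almost everywhere for each $n$. Thus, for each $\eps>0$, we have $|f|\le\eps$ almost everywhere on the dense open set $\bigcup_n\{|g_n|<\eps\}$.

Consider the means on $L^\infty(\T)$ which take the value $1$ on the indicator of every dense open set. They form a convex, weak-star compact, translation-invariant set. It is not empty, because finite intersections of dense open sets have positive measure. By the Markov--Kakutani theorem, it contains an invariant mean. This mean vanishes on $f$, although $\widehat f(0)\ne0$.\qed

\end{document}
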